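\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Universally Capacity-Achieving MIMO-NOMA:\\ Coupled Iterative LMMSE Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies iterative \emph{Linear Minimum Mean Square Error} (LMMSE) detection for uplink \emph{Multiple-Input Multiple-Output Non-Orthogonal Multiple Access} (MIMO-NOMA). This receiver is known to reach the capacity region if the codes are matched to the channel matrix and the exchanged messages are modelled as Gaussian. We remove both conditions. For any numbers of users and antennas, any rates and any $\epsilon>0$, we construct one fixed code per user that an iterative LMMSE receiver decodes on \emph{every} channel whose capacity region, scaled by $1-\epsilon$, contains the rates. The codes are spatially coupled superpositions of copies of one polar code. Decoding takes $O(N\log N)$ operations, and the required block length $N$ is polynomial in $1/\epsilon$. The receiver therefore achieves \emph{(i)} the whole capacity region of the vector multiple access channel, \emph{(ii)} the capacity region of every compound version of it, and \emph{(iii)} the outage probability of joint decoding under any fading law. In addition, we determine the exact worst-case rate loss of coupling with a common power profile of given width. For the earlier matched design, we show that it covers the capacity region for any number of users, but that it cannot be made universal.
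\end{abstract}

\section{Introduction}
In uplink MIMO-NOMA, several users transmit in the same time and frequency resource to a multi-antenna \emph{Base Station} (BS). Joint decoding achieves the capacity region, at a cost that is exponential in the number of users. A common substitute alternates between an LMMSE detector and a bank of single-user decoders.

Liu, Chi, Yuen, Guan and Li \cite{Liu2019} analysed this receiver for single-antenna users. They showed that suitably matched codes reach the sum capacity and the maximal extreme points for any number of users. They obtained the whole region for two users, and numerically for three. They left the \emph{Vector Multiple Access Channel} (VMAC), in which users have several antennas, for future work.

\subsection{Challenge of Channel-Independent Code Design}
Two difficulties remain in that analysis. First, it assumes that the messages exchanged in the iteration are independent and that the detector output is Gaussian. Second, the transfer curve of each code is computed from the channel matrix, although only the BS knows this matrix. Joint decoding has no such drawback: a Gaussian random code needs to know only its rate. We ask whether iterative LMMSE detection can be universal in the same sense.

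\subsection{Background of Capacity-Achieving Receivers}
\subsubsection{Matched Iterative Detection}
The matching method of \cite{Liu2019} extends the point-to-point analysis in \cite{Yuan2014}. Wang, Liang, Ping and ten Brink \cite{Wang2019} allowed arbitrary variance paths and obtained the whole region for any number of users, again under Gaussian message assumptions. Receivers based on orthogonal approximate message passing were studied in \cite{Chi2022,Cakmak2026}. Most recently, Yan \emph{et al.} \cite{Yan2026} combined such a receiver with one sparse regression code per multi-antenna user, and reached the capacity region with time sharing. In \cite{Liu2019,Wang2019,Yan2026}, the transfer curves or power allocations are computed from the channel.

\subsubsection{Layered Successive Cancellation}
Rate splitting \cite{Rimoldi1996} achieves the capacity region with single-user codes when the gains are known. The scheme of \cite{Niesen2006} adapts to an unknown set of active users, each of which knows its own gain. Rate splitting is suboptimal as soon as one code must serve two receivers \cite{SWSC}. Sliding-window superposition coding \cite{SWSC,SWSCisit} repairs this by staggering the layers, as in the diagonal architecture of \cite{Foschini1996}. It attains simultaneous-decoding rates for two-user interference channels, and \cite{SWSCisit} gives an extension to larger networks. Polar codes for finitely many given discrete receivers appear in \cite{WangSasoglu}.

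\subsubsection{Spatial Coupling}
Yedla \emph{et al.} \cite{Yedla2011} gave density-evolution evidence that coupled LDPC codes are universal for the two-user binary-input Gaussian channel. Truhachev and Schlegel \cite{Truhachev2012,Truhachev2013} superimposed repeated data streams with time offsets. They proved that iterative cancellation asymptotically achieves the capacity of the scalar Gaussian multiple access channel.

\subsection{Gap Between Matched and Universal Detection}
To our knowledge, none of these works gives a fixed low-complexity code that provably approaches capacity on all MIMO-NOMA channels at once. This requires control of a continuum of channel matrices, with unbounded gains, under a decoding order that changes with the channel.

Our construction uses several known ideas. Staggered superposition comes from \cite{Foschini1996,SWSC,Truhachev2012}. Low-rate layers with exponential powers go back to \cite{Viterbi1990}, and layered dithered repetition is from \cite{Erez2012}. Approximating a channel class by a finite net is due to \cite{BBT1959}. Our area inequality is a discrete form of the path integrals in \cite{Liu2019,Wang2019}. What is new is that this inequality holds with a sharp constant for every channel and every state of the receiver, together with an exact finite-length analysis that is uniform in the channel.

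\subsection{Contributions}
\begin{enumerate}[a)]
\item One fixed code per user, decoded by iterative LMMSE detection, achieves a fraction $1-\epsilon$ of the capacity region of all channels simultaneously (Theorem~\ref{th:main}). No Gaussian approximation, large-system limit or time sharing is used. The block length and the cost per symbol are polynomial in $1/\epsilon$.
\item The receiver achieves the capacity region of the VMAC and of any compound VMAC, and the outage probability of joint decoding. In outage, it still recovers each set of users that satisfies the joint-decoding bounds with the others taken as noise (Corollaries~\ref{co:compound}--\ref{co:partial}).
\item With coupling width $W$ and design sum capacity $C$, the guaranteed fraction of capacity is $\frac{W}{C}(1-e^{-C/W})$. No other common power profile guarantees more (Theorem~\ref{th:width}).
\item The parametrized matched design of \cite{Liu2019} covers the whole region for any number of users (Theorem~\ref{th:gamma}). However, any fixed transfer curves lose a quarter of the high-SNR sum rate on a set of three channels (Proposition~\ref{pr:nonuniv}).
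\end{enumerate}

\emph{Comments:} Our receiver differs from that of \cite{Liu2019} in three ways. It keeps one variance per user \emph{and block}. Its feedback consists of decoded component codewords rather than soft symbol estimates. It also caps the decoder input SINR by adding noise, which is needed only to make a single deterministic code work for all channels. The signatures are drawn at random once and then fixed; we do not give explicit ones. The results are analytical, and our polynomial bounds are far too large for practice.

Section~II describes the system and the receiver. Section~III gives the decoding condition and the area theorem. Section~IV derives the achievable rates. Section~V treats the optimal coupling and the matched design.

\section{System Model and Iterative LMMSE Detection}
Let $\mathcal N_u=\{1,\dots,N_u\}$ be the set of users. User $i$ has $M_i$ antennas, $M=\max_iM_i$, and the BS has $N_r$ antennas. In each of $N$ channel uses,
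\begin{equation}
\mathbf y=\sum_{i}\bH_i\mathbf Q_i^{1/2}\bx_i+\mathbf z=\sum_i\bH_i'\bx_i+\mathbf z,
\end{equation}
where $\mathbf z\sim\mathcal{CN}(\mathbf 0,\bI)$ is independent across uses and $\mathbf Q_i\succeq\mathbf 0$ is a fixed transmit covariance. The matrix $\bH'=[\bH_1',\dots,\bH_{N_u}']$ is constant over the transmission and is known at the BS only. Every transmitted sequence must satisfy
\begin{equation}\label{eq:power}
\frac1N\sum_{\text{uses}}\bx_i\bx_i^H\preceq\bI,
\end{equation}
so that user $i$ radiates power at most $\tr\mathbf Q_i$. Messages are independent and uniform, and logarithms are natural.

\subsection{Capacity Region}
Put $\bB_i=\bH_i'\bH_i'^H$. A subscript $S\subseteq\mathcal N_u$ denotes summation over $S$, as in $\bB_S$ and $R_S$. The capacity region for the given covariances is \cite{Yu2004}
\begin{equation}
\mathcal R(\bH')=\{\mathbf R\ge\mathbf 0: R_S\le f(S)\ \ \forall S\subseteq\mathcal N_u\},
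\end{equation}
where $f(S)=\log|\bI+\bB_S|$. The model of \cite{Liu2019} is the case $M=1$.

\subsection{Transmitters}
The users share the following parameters: a tolerance $\delta\in(0,1/16]$, a design capacity $C>0$, an integer width $W\ge2$, an integer spreading factor $D\ge\delta^{-3}$, and a power of two $n$. Set
\begin{equation}
L=\lceil W/\delta\rceil,\qquad T=L+W-1,\qquad N=TnD .
\end{equation}

\subsubsection{Base Code}
For a \emph{Binary Memoryless Symmetric} (BMS) channel $\mathsf V$, let $I(\mathsf V)$ be its capacity. Let $Z_h(\mathsf V)$, $1\le h\le n$, be the Bhattacharyya parameters of its polarized channels. We use the following known facts.

\emph{Properties of polar codes:}
\begin{enumerate}[(P1)]
\item Encoding and \emph{Successive Cancellation} (SC) decoding take $O(n\log n)$ operations \cite{Arikan2009}.
\item If $\mathsf V'$ is a degraded version of $\mathsf V$, then $Z_h(\mathsf V)\le Z_h(\mathsf V')$ for all $h$ \cite{Korada2010}.
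\item There are absolute constants $\zeta\in(0,1/2)$ and $a_1,a_2>0$ such that, for every $\mathsf V$, every $\eta>0$ and every power of two $n\ge a_1\eta^{-a_2}$, at least $n(I(\mathsf V)-\eta)/\log2$ indices satisfy $Z_h(\mathsf V)\le2^{-n^\zeta}$ \cite[Sec.~IV]{MHU2016}.
\end{enumerate}

Let $\rho_0=\delta(1-\delta)$. The \emph{reference channel} $\mathsf V_0$ erases its input $c\in\{\pm1\}$ with probability $\delta$, and otherwise outputs a sample of $\mathcal N(4\rho_0c,8\rho_0)$. Binary signalling at real SNR $s$ has capacity $s-\E\log\cosh(s+\sqrt s\,X)$, with $X$ standard normal. This is at least $(s-s^2)/2$, because $\log\cosh x\le x^2/2$. Taking $s=2\rho_0$ gives $I(\mathsf V_0)\ge\delta(1-4\delta)$.

We apply (P3) with $\eta=\delta^2$, and assume that $n\ge\max\{a_1\delta^{-2a_2},\delta^{-2}\}$. This gives a polar code with information set $\mathcal I$ and rate $R_0$ such that
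\begin{equation}\label{eq:base}
\delta(1-5\delta)\le R_0\le\delta,\qquad Z_h(\mathsf V_0)\le2^{-n^\zeta}\ \ (h\in\mathcal I).
\end{equation}
All users employ this base code, with symbols $\pm1$.

\subsubsection{Power Profile}
Let $P=e^C-1$ and $\mu=e^{C/W}$. Define
\begin{equation}\label{eq:profile}
w_\ell=(\mu-1)\mu^{\ell-1}/P,\qquad 1\le\ell\le W,
\end{equation}
and $w_\ell=0$ for all other integers $\ell$. The partial sums $\bar w(\ell)=\sum_{k\le\ell}w_k$ equal $(\mu^\ell-1)/P$ for $0\le\ell\le W$. In particular, $\bar w(W)=1$.

\subsubsection{Coupled Superposition}
User $i$ has $J_i\ge1$ streams, and $J=\sum_iJ_i$. Each stream carries one base codeword at each of $L$ positions. A codeword $c_b\in\{\pm1\}^n$ is labelled by $b=(i,j,m)$, where $j$ is its stream and $m$ its position.

Channel uses are labelled $(t,k,d)$, with block index $1\le t\le T$, symbol index $1\le k\le n$ and repetition index $1\le d\le D$. Codeword $b$ has power $\beta_b(t)=w_{t-m+1}/J_i$ in block $t$, so it occupies blocks $m,\dots,m+W-1$. User $i$ sends
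\begin{equation}\label{eq:tx}
\bx_i(t,k,d)=\sum_{b=(i,j,m)}\sqrt{\beta_b(t)}\;\bs_b(t,k,d)\,c_b(k),
\end{equation}
where the sum is over $j$ and $m$. The \emph{signatures} $\bs_b(t,k,d)$ are drawn independently from $\mathcal{CN}(\mathbf 0,\bI_{M_i})$ and are part of the code. If \eqref{eq:tx} violates \eqref{eq:power}, the user sends zeros, and we count this as an error.

The rate of user $i$ is $J_iq$, where $q=LR_0/(TD)$. Since $L/T\ge1-\delta$, \eqref{eq:base} gives
\begin{equation}\label{eq:tau}
(1-6\delta)\tau_i\le J_iq\le\tau_i,\qquad \tau_i:=J_i\delta/D .
\end{equation}
Nothing in the encoder depends on the channel.

\subsection{Iterative Receiver}
The state of the receiver is a vector $\mathbf p\in\{0,\dots,L\}^{N_u}$, initially zero. Here $p_i$ is the number of positions of user $i$ that have been decoded. Decoder $i$ feeds back a mean $\bar\bx_i$, which is the part of \eqref{eq:tx} with $m\le p_i$ formed from its decisions, and the variances
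\begin{equation}\label{eq:var}
v_i(t)=\sum_{m=p_i+1}^{L}w_{t-m+1}\le\bar w(t-p_i).
\end{equation}
The detector computes
\begin{align}
\bS_t&=\bI+\sum_iv_i(t)\bB_i,\\
r_i(\mathbf p)&=\sum_{t=1}^Tw_{t-p_i}\tr(\bS_t^{-1}\bB_i).\label{eq:r}
\end{align}
User $i$ is \emph{ready} if $p_i<L$ and $r_i(\mathbf p)\ge\tau_i$. In one iteration, all streams of all ready users are detected and decoded in parallel at position $p_i+1$. The corresponding entries of $\mathbf p$ then increase by one. The receiver stops when no user is ready. The sequence of states depends on $\bH'$, but not on $\mathbf y$ or on the signatures.

\subsection{LMMSE Detector}
Let user $i$ be ready and let $b=(i,j,p_i+1)$. The extrinsic LMMSE filter for $b$ and its SINR matrix are
\begin{equation}
\mathbf F_t=\bH_i'^H\big(\bS_t-\beta_b(t)\bB_i\big)^{-1},\qquad\bm\Gamma_t=\mathbf F_t\bH_i' .
\end{equation}
The filter output is $\mathbf u=\mathbf F_t(\mathbf y-\sum_l\bH_l'\bar\bx_l)$. For $M_i=1$, $\mathbf u/\bm\Gamma_t$ is the usual extrinsic LMMSE estimate of the contribution of $b$ to $\bx_i$.

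Since $\tr\bm\Gamma_t\ge\tr(\bS_t^{-1}\bB_i)$, the mean SINR after combining satisfies
\begin{equation}
\bar\rho:=D\sum_t\beta_b(t)\tr\bm\Gamma_t\ge\frac{D\,r_i(\mathbf p)}{J_i}\ge\delta .
\end{equation}
Put $\alpha=\delta/\bar\rho\in(0,1]$. The SC decoder of the base code receives the log-likelihood ratios (LLRs)
\begin{equation}\label{eq:llr}
\Lambda_b(k)=4\sum_{t,d}\sqrt{\beta_b(t)}\,\mathrm{Re}\big\{\bs_b^H(\alpha\mathbf u+\bm\xi)\big\}.
\end{equation}
All vectors in \eqref{eq:llr} are taken at use $(t,k,d)$. The vector $\bm\xi\sim\mathcal{CN}(\mathbf 0,\alpha(1-\alpha)\bm\Gamma_t)$ is independent noise generated by the receiver. It lowers the mean SINR to exactly $\delta$.

\subsection{Complexity}
There are at most $N_uL$ iterations, and the cost of computing their filters does not depend on $n$. Each of the $JL$ codewords is filtered, decoded and cancelled at most once. By (P1), this takes
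\begin{equation}\label{eq:cost}
O\big(JWM(N_r+M)+(J/D)\log n\big)
\end{equation}
arithmetic operations per channel use.

\section{Decoding Condition and Area Theorem}
\subsection{Decoding Condition}
We call $\Lambda_b$ \emph{genie-aided} if the means $\bar\bx_l$ are formed from the true codewords. The first result replaces the Gaussian assumption of \cite{Liu2019} by an exact statement. Its source is that a Gaussian signature multiplied by $\pm1$ is still Gaussian.

\begin{proposition}\label{pr:gauss}
Let $\Lambda_b$ be genie-aided, and put $\Theta(k)=\alpha\sum_{t,d}\beta_b(t)\bs_b^H\bm\Gamma_t\bs_b$. With random signatures, and for any values of the other codewords, $c_b(k)\mapsto(\Theta(k),\Lambda_b(k))$ is a BMS channel. Given $\Theta(k)$, the law of $\Lambda_b(k)$ is $\mathcal N(4\Theta(k)c_b(k),8\Theta(k))$. The channel $\mathsf V_0$ is a degraded version of this channel.
\end{proposition}
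\begin{IEEEproof}
See Appendix~\ref{ap:gauss}.
\end{IEEEproof}

The next lemma shows that one draw of the signatures serves all channels.

\begin{lemma}\label{le:uniform}
There is a threshold $n_0$, polynomial in $W$, $1/\delta$, $D$, $J$ and $M$, such that the following holds for $n\ge n_0$. With probability at least $1-2^{-n^\zeta/4}$, the signatures are such that, for every $N_r$ and every $\bH'$, the probability that \eqref{eq:tx} violates \eqref{eq:power} or that the receiver makes a wrong decision is at most $2^{-n^\zeta/4}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ap:uniform}.
\end{IEEEproof}

\subsection{Area Theorem}
It remains to show that the receiver does not stop early. For disjoint sets $S,U\subseteq\mathcal N_u$, let $\lambda_1,\dots,\lambda_{N_r}$ be the eigenvalues of $(\bI+\bB_U)^{-1}\bB_S$. Define
\begin{align}
f(S|U)&=\sum_j\log(1+\lambda_j)=f(S\cup U)-f(U),\\
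f_C(S|U)&=\sum_j\min\{\log(1+\lambda_j),C\}.
\end{align}
Then
\begin{equation}\label{eq:cap}
f_C(S|U)\ge\min\{f(S|U),C\}.
\end{equation}
The \emph{coupling efficiency} is
\begin{equation}
\kappa=\frac{1-\mu^{-1}}{\log\mu}=\frac WC\big(1-e^{-C/W}\big)\ge1-\frac{C}{2W}.
\end{equation}

\begin{lemma}[Area inequality]\label{le:area}
Let $S$ and $U$ be disjoint. Let $\mathbf p$ be any state with $p_i<L$ for $i\in S$ and $p_i=L$ for $i\notin S\cup U$. Then
\begin{equation}
\sum_{i\in S}r_i(\mathbf p)\ge\kappa f_C(S|U).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We first raise the noise level in the directions where the signal is very strong. Put $\mathbf K=\bI+\bB_U$, and write $\mathbf K^{-1/2}\bB_S\mathbf K^{-1/2}=\mathbf U\diag(\lambda_j)\mathbf U^H$ with $\mathbf U$ unitary. Define
\[
\mathbf N_0=\mathbf K^{1/2}\mathbf U\diag\big(\max\{1,\lambda_j/P\}\big)\mathbf U^H\mathbf K^{1/2}.
\]
Then $\mathbf N_0\succeq\mathbf K$, $\bB_S\preceq P\mathbf N_0$, and
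\begin{equation}\label{eq:N0}
\log|\mathbf N_0+\bB_S|-\log|\mathbf N_0|=f_C(S|U).
\end{equation}
For $0\le t\le T$, put
\[
\tilde\bS_t=\mathbf N_0+\sum_{i\in S}\bar w(t-p_i)\bB_i .
\]
We have $\tilde\bS_0=\mathbf N_0$. We also have $\tilde\bS_T=\mathbf N_0+\bB_S$, because $T-p_i\ge W$ for $i\in S$. By \eqref{eq:var}, $\tilde\bS_t\succeq\bS_t$ for $t\ge1$. Hence
\begin{equation}\label{eq:riemann}
\sum_{i\in S}r_i(\mathbf p)\ge\sum_{t=1}^T\tr\big(\tilde\bS_t^{-1}(\tilde\bS_t-\tilde\bS_{t-1})\big).
\end{equation}
The profile satisfies $w_\ell\le(\mu-1)(\bar w(\ell-1)+1/P)$ for every integer $\ell$, with equality for $1\le\ell\le W$. Therefore
\begin{align*}
\mathbf 0\preceq\tilde\bS_t-\tilde\bS_{t-1}&\preceq(\mu-1)\big(\tilde\bS_{t-1}-\mathbf N_0+\bB_S/P\big)\\
&\preceq(\mu-1)\tilde\bS_{t-1}.
\end{align*}
So every eigenvalue $x$ of $\tilde\bS_{t-1}^{-1}\tilde\bS_t$ lies in $[1,\mu]$. On this interval $1-x^{-1}\ge\kappa\log x$, since $1-e^{-u}$ is concave in $u=\log x$. The $t$-th term of \eqref{eq:riemann} is the sum of $1-x^{-1}$ over these eigenvalues. It is thus at least $\kappa(\log|\tilde\bS_t|-\log|\tilde\bS_{t-1}|)$. Summing over $t$ and using \eqref{eq:N0} completes the proof.
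\end{IEEEproof}

The bound holds for all offsets $p_i-p_l$ between the users. These offsets play the role of the variance path of a matched design, but here the receiver finds them by itself.

\section{Achievable Rate of Iterative LMMSE Detector}
\subsection{Achievable Rates for a Given Width}
\begin{proposition}\label{pr:rates}
Suppose that a set $\mathcal D\subseteq\mathcal N_u$, with complement $\mathcal D^c$, satisfies
\begin{equation}\label{eq:cond}
\tau_S\le\kappa f_C(S|\mathcal D^c)\qquad\text{for all }S\subseteq\mathcal D .
\end{equation}
Then the receiver stops with $p_i=L$ for all $i\in\mathcal D$.
\end{proposition}
\begin{IEEEproof}
Suppose that $S=\{i\in\mathcal D:p_i<L\}$ is nonempty in the final state. Lemma~\ref{le:area} with $U=\mathcal D^c$ gives $\sum_{i\in S}r_i(\mathbf p)\ge\tau_S$. So some user in $S$ is ready, which is a contradiction.
\end{IEEEproof}

Let $\delta\to0$ in \eqref{eq:tau}. Then width $W$ guarantees the fraction $\kappa$ of the capacity region on every channel whose eigenmodes have capacity at most $C$. This fraction does not depend on the numbers of users and antennas.

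\subsection{Achieving the Capacity Region of All Channels}
\begin{theorem}\label{th:main}
Fix $N_u$, the antenna numbers $M_i$, rates $R_i>0$ and $\epsilon\in(0,1/2]$. For every power of two $n\ge n_0$, there are deterministic codes of rates at least $R_i$ that satisfy \eqref{eq:power} and have the following property. For \emph{every} $N_r$ and \emph{every} $\bH'$ with
\begin{equation}\label{eq:region}
\mathbf R\in(1-\epsilon)\,\mathcal R(\bH'),
\end{equation}
the iterative LMMSE receiver recovers all messages with probability at least $1-2^{-n^\zeta/4}$.

The threshold $n_0$, the ratio $N/n$ and the number of iterations are bounded by a polynomial in $1/\epsilon$, $M$, $R_{sum}=\sum_iR_i$ and $1/\min_iR_i$. The number of operations is at most $N\log N$ times a polynomial in these quantities and $N_r$.
\end{theorem}
\begin{IEEEproof}
Choose
\begin{gather*}
\delta=\epsilon/8,\qquad C=2R_{sum},\qquad W=\max\{2,\lceil C/\delta\rceil\},\\
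D=\big\lceil\max\{\delta^{-3},1/\min_iR_i\}\big\rceil,\qquad J_i=\lceil R_i/q\rceil .
\end{gather*}
Then $\kappa\ge1-\delta$. Since $q\le\delta/D\le\delta R_i$, we have $R_i\le J_iq\le(1+\delta)R_i$. By \eqref{eq:tau},
\[
\tau_i\le\frac{1+\delta}{1-6\delta}\,R_i .
\]
Condition \eqref{eq:region} and the bound $R_S\le C/2$ give $R_S\le(1-8\delta)\min\{f(S),C\}$. Also
\[
(1+\delta)(1-8\delta)\le1-7\delta\le(1-6\delta)(1-\delta).
\]
Hence $\tau_S\le\kappa\min\{f(S),C\}$ for all $S$. By \eqref{eq:cap}, this implies \eqref{eq:cond} with $\mathcal D=\mathcal N_u$.

Fix signatures as in Lemma~\ref{le:uniform}. By Proposition~\ref{pr:rates} the receiver decides every codeword, and by Lemma~\ref{le:uniform} all decisions are correct with the stated probability. Finally, $q\ge\delta/(2D)$ and $N_u\le R_{sum}/\min_iR_i$. So $W$, $T$, $D$ and $J$ are polynomially bounded, and \eqref{eq:cost} gives the complexity.
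\end{IEEEproof}

The users need to agree only on the common parameters. Each user then selects $J_i$ from its own rate and draws its own signatures.

\subsection{Vector, Compound and Fading Channels}
\begin{corollary}\label{co:compound}
Let $\mathcal H$ be any nonempty set of channel matrices, and let user $i$ have power budget $P_i^{\max}$. Iterative LMMSE detection achieves the capacity region of the compound VMAC with receiver channel knowledge, namely
\begin{equation}\label{eq:compound}
\bigcup_{\tr\mathbf Q_i\le P_i^{\max}}\ \bigcap_{\bH\in\mathcal H}\mathcal R\big([\bH_1\mathbf Q_1^{1/2},\dots,\bH_{N_u}\mathbf Q_{N_u}^{1/2}]\big).
\end{equation}
For a single matrix, this is the whole capacity region of the VMAC.
\end{corollary}
\begin{IEEEproof}
For $\mathbf R$ in \eqref{eq:compound}, silence the users of rate zero and apply Theorem~\ref{th:main} to $(1-\epsilon)\mathbf R$. The converse is standard. Take codes whose error probability vanishes on each $\bH\in\mathcal H$, and let $\mathbf Q_i^{(N)}$ be their time-averaged input covariances. Fano's inequality, the Gaussian entropy bound and the concavity of $\log|\cdot|$ give
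\[
R_S\le\log\Big|\bI+\sum_{i\in S}\bH_i\mathbf Q_i^{(N)}\bH_i^H\Big|+o(1).
\]
A subsequence of the covariances converges, and its limit does not depend on $\bH$.
\end{IEEEproof}

\begin{corollary}\label{co:outage}
If $\bH'$ is random with any law, the codes of Theorem~\ref{th:main} have error probability at most
\[
\Pr\{\mathbf R\notin(1-\epsilon)\mathcal R(\bH')\}+2^{-n^\zeta/4}.
\]
As $\epsilon\to0$, the first term decreases to the outage probability of joint decoding, $\Pr\{R_S\ge f(S)\text{ for some }S\neq\emptyset\}$.
\end{corollary}
\begin{IEEEproof}
Condition on $\bH'$ and apply Theorem~\ref{th:main}. The limit follows from continuity of probability along decreasing events.
\end{IEEEproof}

\begin{corollary}\label{co:partial}
On any channel, the same codes and receiver recover, with the same error bound, all users of any set $\mathcal D$ such that $R_S\le(1-\epsilon)f(S|\mathcal D^c)$ for all $S\subseteq\mathcal D$.
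\end{corollary}
\begin{IEEEproof}
Replace $f(S)$ by $f(S|\mathcal D^c)$ in the proof of Theorem~\ref{th:main}.
\end{IEEEproof}

\section{Important Properties and Limits of Iterative LMMSE Detection}
\subsection{Optimality of the Power Profile}
We now allow any profile $w_1,\dots,w_W\ge0$ with sum one, common to all users, and any component codes. Each of the $L\ge2W$ positions of a user carries an independent message of the same size. Its codeword has average power at most $w_\ell$ in the $\ell$-th of its $W$ blocks. Call a position \emph{initially decodable} if its error probability vanishes, as the blocks become long, when all other positions of all users are replaced by white Gaussian noise of their nominal power. A receiver of our type cannot start without such a position.

\begin{theorem}\label{th:width}
Let $N_u\ge2$ single-antenna users have equal rates and equal received powers $(e^C-1)/N_u$, and let $N_r=1$, so that the sum capacity is $C$. If some position is initially decodable, then
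\begin{equation}
R_{sum}\le\frac{N_u}{N_u-1}\,\kappa C .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Consider position $m$ of some user. If $m\le L-W+1$, its $\ell$-th block has total received signal power at least $P\bar w(\ell)$. Otherwise $m\ge W$, and the same holds after reversing time and the profile. Put
\[
x_\ell=\frac{Pw_\ell}{1+P\bar w(\ell)}<1 .
\]
The SINR in the $\ell$-th block is at most $x_\ell/(N_u-x_\ell)\le x_\ell/(N_u-1)$. By the converse for parallel Gaussian channels, the rate of the user is at most $\sum_\ell\log(1+\mathrm{SINR}_\ell)\le\sum_\ell x_\ell/(N_u-1)$.

The product $\prod_\ell(1-x_\ell)$ telescopes to $1/(1+P)=e^{-C}$. The inequality of arithmetic and geometric means then gives $\sum_\ell x_\ell\le W(1-e^{-C/W})=\kappa C$.
\end{IEEEproof}

Letting $N_u\to\infty$ shows that $\kappa$ is exactly the best fraction that a common profile can guarantee. In particular, the width $W=O(1+R_{sum}/\epsilon)$ in Theorem~\ref{th:main} has the optimal order within this class.

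\subsection{Matched Design for Any Number of Users}
The rest of this section works inside the transfer-function model of \cite{Liu2019}, with $M=1$. The results above do not depend on it.

The design in \cite{Liu2019} keeps $\gamma_i(v_i^{-1}-1)$ equal for all users, where $\bm\gamma>\mathbf 0$ is a free parameter. By \cite[Lemma~1 and Appendix~E]{Liu2019}, the resulting rates are
\begin{equation}\label{eq:Rgamma}
R_i(\bm\gamma)=\big[\log\mathbf X\big]_{i,i}-\log\gamma_i,
\end{equation}
where $\mathbf X=\diag(\bm\gamma)^{1/2}(\bI+\bH'^H\bH')\diag(\bm\gamma)^{1/2}$ and $\log\mathbf X$ is the matrix logarithm. That paper observed experimentally that these rates reach every point of the capacity region. The argument in \cite{Wang2019} uses a larger family of paths. We show that the original family is enough.

\begin{theorem}\label{th:gamma}
For any $N_u$ and $N_r$, every $\mathbf R^*\in\mathcal R(\bH')$ with $R^*_{\mathcal N_u}=f(\mathcal N_u)$ is a limit of points $\mathbf R(\bm\gamma)$. If $R^*_S<f(S)$ for all nonempty proper subsets $S$, then $\mathbf R^*=\mathbf R(\bm\gamma)$ for some $\bm\gamma$.
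\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:gamma}.
\end{IEEEproof}

Every point of the polymatroid $\mathcal R(\bH')$ is dominated by such a point $\mathbf R^*$, so the whole region is covered.

\subsection{Matched Transfer Functions Are Not Universal}
In the same model, code $i$ is described by a nonincreasing function $\psi_i:[0,\infty)\to[0,1]$, and its rate is
\begin{equation}\label{eq:arearate}
R_i=\int_0^\infty\frac{\psi_i(\rho)}{1+\rho\,\psi_i(\rho)}\,d\rho .
\end{equation}
Take $N_u=2$, $N_r=1$ and received powers $(g_1,g_2)$. The iteration starts at $v_1=v_2=1$ and repeats
\[
\rho_i=\frac{g_i}{1+g_{3-i}v_{3-i}},\qquad v_i=\psi_i(\rho_i).
\]
It \emph{succeeds} if $v_1,v_2\to0$. The next result is a quantitative counterpart, for arbitrary transfer curves, of the limitation of rate splitting in \cite[Theorem~1]{SWSC}.

\begin{proposition}\label{pr:nonuniv}
Let $g\ge1$ and $G\ge g(1+g)$. The rates $R_1=R_2=\log(1+g)$ lie in the capacity regions of the three channels $(g,G)$, $(G,g)$ and $(G,G)$. However, if one pair $\psi_1,\psi_2$ succeeds on all three, then
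\begin{equation}
R_1+R_2\le\tfrac32\log(1+g)+\log2 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
The first claim follows from $1+g+G\ge(1+g)^2$. On the channel $(g,G)$ we always have $\rho_1\le g$, so success forces $\psi_1=0$ on $[g,\infty)$. The channel $(G,g)$ forces the same for $\psi_2$.

On the channel $(G,G)$ we have $\rho_i<1/v_{3-i}$. Suppose that $\psi_1(\rho)\ge1/\rho$ and $\psi_2(\rho)\ge1/\rho$ for some $\rho\ge1$. Then the condition $v_1,v_2\ge1/\rho$ holds initially and is preserved, so the iteration fails.

Hence, for each $\rho\ge1$, one of the two integrands in \eqref{eq:arearate} is less than $1/(2\rho)$. Both are always at most $1/(1+\rho)$. Therefore
\[
R_1+R_2\le\int_0^g\frac{d\rho}{1+\rho}+\int_0^1\frac{d\rho}{1+\rho}+\int_1^g\frac{d\rho}{2\rho},
\]
which gives the bound.
\end{IEEEproof}

Thus a receiver with a single variance per user loses at least a quarter of the sum rate on these channels as $g\to\infty$. Theorem~\ref{th:main} avoids this loss through its block-dependent variances.

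\section{Conclusion}
Iterative LMMSE detection does not need codes matched to the channel. With coupled superpositions of one polar code, it approaches the capacity region of all MIMO-NOMA and vector multiple access channels simultaneously, with a cost that is nearly linear in the block length and polynomial in the inverse gap to capacity. The exponential profile is optimal among common profiles of a given width. It remains open to find explicit signatures, to analyse soft feedback with the same rigour, and to reach practical block lengths.

\appendices
\section{Proof of Proposition~\ref{pr:gauss}}\label{ap:gauss}
Fix $b=(i,j,m)$. Below, $t$ ranges over the $W$ blocks of $b$, and $a$ ranges over the other codewords present in block $t$. Let $i(a)$ be the user of $a$. Put
\[
\mathbf A_t=\alpha\beta_b(t)\bm\Gamma_t,\qquad
\mathbf G_{t,a}=\alpha\sqrt{\beta_b(t)\beta_a(t)}\,\mathbf F_t\bH'_{i(a)}
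\]
if $a$ is undecoded, and $\mathbf G_{t,a}=\mathbf 0$ otherwise. The vector $\sqrt{\beta_b(t)}(\alpha\mathbf F_t\mathbf z+\bm\xi)$ has the law of $\mathbf E_t\bm\nu$, where $\bm\nu\sim\mathcal{CN}(\mathbf 0,\bI_{M_i})$ and $\mathbf E_t$ is a square root of its covariance. So, given all signatures and codewords, the genie-aided vector \eqref{eq:llr} has the same law as
\begin{multline}\label{eq:normal}
\Lambda^\omega(k)=4\sum_{t,d}\mathrm{Re}\Big\{\bs_b^H\Big(\mathbf A_t\bs_bc_b(k)\\
+\sum_a\mathbf G_{t,a}\bs_ac_a(k)+\mathbf E_t\bm\nu\Big)\Big\}.
\end{multline}
Here $\omega=(\mathbf A_t,\mathbf G_{t,a},\mathbf E_t)_{t,a}$, and $\bm\nu$ is independent across channel uses.

The undecoded codewords $a$ and the channel noise have total covariance $\bS_t-\beta_b(t)\bB_i$. Moreover, $\mathbf F_t(\bS_t-\beta_b(t)\bB_i)\mathbf F_t^H=\bm\Gamma_t$. Thus $\sum_a\mathbf G_{t,a}\mathbf G_{t,a}^H+\mathbf E_t\mathbf E_t^H$ equals $(\alpha^2+\alpha(1-\alpha))\beta_b(t)\bm\Gamma_t$. Together with $\alpha\bar\rho=\delta$, this gives
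\begin{equation}\label{eq:Omega}
\sum_a\mathbf G_{t,a}\mathbf G_{t,a}^H+\mathbf E_t\mathbf E_t^H=\mathbf A_t,\qquad D\sum_t\tr\mathbf A_t=\delta .
\end{equation}
Let $\Omega_b$ be the set of \emph{all} tuples $\omega$ of these sizes that satisfy \eqref{eq:Omega}. It does not depend on $N_r$, $\bH'$ or $n$. We prove the proposition for $\Lambda^\omega$ with any $\omega\in\Omega_b$, where now $\Theta(k)=\sum_{t,d}\bs_b^H\mathbf A_t\bs_b$.

Condition on all codewords and on the signatures of $b$. The vectors $\bs_ac_a(k)$ and $\bm\nu$ are then independent standard complex Gaussians. By \eqref{eq:Omega}, the last two terms in \eqref{eq:normal} add up to a $\mathcal{CN}(\mathbf 0,\mathbf A_t)$ vector. Hence
\[
\Lambda^\omega(k)\sim\mathcal N\big(4\Theta(k)c_b(k),\,8\Theta(k)\big).
\]
Different values of $k$ involve disjoint sets of random variables, and $\Theta(k)$ is independent of the codewords. So we obtain a BMS channel $\mathsf V_\omega$, and $\Lambda^\omega(k)$ is its exact LLR.

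Next, $\E\,\Theta(k)=\delta$ and $\mathrm{Var}\,\Theta(k)=D\sum_t\tr\mathbf A_t^2\le\delta^2/D$. Chebyshev's inequality gives
\[
\Pr\{\Theta(k)<\rho_0\}\le\frac{1}{D\delta^2}\le\delta .
\]
Process the output as follows. If $\Theta<\rho_0$, erase it. Otherwise put $\eta=\rho_0/\Theta$, and add independent $\mathcal N(0,8\rho_0(1-\eta))$ noise to $\eta\Lambda^\omega$. The result has law $\mathcal N(4\rho_0c_b(k),8\rho_0)$. Further independent erasures raise the erasure probability to exactly $\delta$. This turns $\mathsf V_\omega$ into $\mathsf V_0$.

\section{Proof of Lemma~\ref{le:uniform}}\label{ap:uniform}
\subsubsection{Decoding Margin}
Fix $b$. For $h\in\mathcal I$ and $\Lambda\in\mathbb R^n$, let $\varphi_h(\Lambda)$ be the LLR that the SC decoder computes for bit $h$ from the input $\Lambda$ and the true earlier bits. Choose its sign so that positive values favour the true bit. The decoder is correct if $\varphi_h(\Lambda)>0$ for all $h\in\mathcal I$.

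The function $\varphi_h$ is the logarithm of a ratio of two sums of terms $\exp(\langle c,\Lambda\rangle/2)$ with $c\in\{\pm1\}^n$. Hence
\begin{equation}\label{eq:lip}
|\varphi_h(\Lambda)-\varphi_h(\Lambda')|\le\|\Lambda-\Lambda'\|_1 .
\end{equation}
For $\omega\in\Omega_b$, Appendix~\ref{ap:gauss} and the symmetry of $\mathsf V_\omega$ give $\E\,e^{-\varphi_h(\Lambda^\omega)/2}=Z_h(\mathsf V_\omega)$. By (P2) and \eqref{eq:base}, this is at most $2^{-n^\zeta}$. Markov's inequality and a union bound yield
\begin{equation}\label{eq:margin}
\Pr\Big\{\min_{h\in\mathcal I}\varphi_h(\Lambda^\omega)\le1\Big\}\le2n\,2^{-n^\zeta}.
\end{equation}

\subsubsection{A Finite Net}
A tuple $\omega$ has at most $\chi=2WM^2(WJ+2)$ real coordinates. By \eqref{eq:Omega}, they all lie in $[-1,1]$. Divide this cube into cubes of side $n^{-3}$, and choose one point of $\Omega_b$ from each small cube that meets $\Omega_b$. This gives a net of at most $(2n^3)^\chi$ points.

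Let $\mathcal E_b$ be the event that at least one of the following occurs:
\begin{itemize}
\item the event in \eqref{eq:margin} occurs at some point of the net;
\item some entry of a signature or of a vector $\bm\nu$ in \eqref{eq:normal} has squared modulus greater than $n$.
\end{itemize}
There are at most $nD\chi$ such entries, so
\begin{equation}\label{eq:Eb}
\Pr(\mathcal E_b)\le(2n^3)^\chi\,2n\,2^{-n^\zeta}+nD\chi e^{-n}.
\end{equation}
Outside $\mathcal E_b$, each $\Lambda^\omega(k)$ is a linear function of the coordinates of $\omega$, with coefficients of modulus at most $4Dn$. If $\omega'$ is the net point in the cube of $\omega$ and $n\ge4D\chi$, then
\[
\|\Lambda^\omega-\Lambda^{\omega'}\|_1\le n\cdot\chi\cdot4Dn\cdot n^{-3}\le1 .
\]
By \eqref{eq:lip}, outside $\mathcal E_b$ the SC decoder is correct on $\Lambda^\omega$ for \emph{all} $\omega\in\Omega_b$.

\subsubsection{Power Constraint}
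Let $\mathcal E_0$ be the event that \eqref{eq:tx} violates \eqref{eq:power} for some user. Given the codewords, the vectors $\bx_i$ are independent across uses, with laws $\mathcal{CN}(\mathbf 0,v\bI)$ and $v\le1$. The average of $v$ over the uses is $L/T\le1-1/T$. So \eqref{eq:power} holds if every entry of the empirical covariance is within $1/(TM)$ of its mean.

Each entry is an average of $N\ge Tn$ independent variables with bounded sub-exponential norm. Bernstein's inequality \cite[Sec.~2.8]{Vershynin} gives
\begin{equation}\label{eq:E0}
\Pr(\mathcal E_0)\le4N_uM^2\exp\big(-a_3n/(TM^2)\big)
\end{equation}
for an absolute constant $a_3>0$.

\subsubsection{Fixing the Signatures}
Let $\bs$ denote the collection of all signatures, and put
\[
\pi(\bs)=\Pr(\mathcal E_0\mid\bs)+\sum_b\Pr(\mathcal E_b\mid\bs).
\]
Fix $\bs$ and any channel. The sequence of states is then deterministic. So each codeword $b$ that the receiver decides is associated with one fixed $\omega\in\Omega_b$. Its genie-aided error probability is at most $\Pr(\mathcal E_b\mid\bs)$.

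Suppose that $\mathcal E_0$ does not occur and that no genie-aided decision is wrong. By induction over the iterations, the actual receiver then coincides with the genie-aided one. Hence the probability in the lemma is at most $\pi(\bs)$, for every channel.

There are $JL$ codewords, and $\zeta$ is an absolute constant. By \eqref{eq:Eb} and \eqref{eq:E0}, $\E\,\pi(\bs)\le2^{-n^\zeta/2}$ once $n$ exceeds a polynomial in $W$, $1/\delta$, $D$, $J$ and $M$. Markov's inequality gives $\Pr\{\pi(\bs)>2^{-n^\zeta/4}\}\le2^{-n^\zeta/4}$, as required.

\section{Proof of Theorem~\ref{th:gamma}}\label{ap:gamma}
Put $\theta_i=\log\gamma_i$ and
\[
\Psi(\bm\theta)=\tfrac12\tr\big((\log\mathbf X)^2\big)-\tfrac12\|\bm\theta\|^2-\langle\mathbf R^*,\bm\theta\rangle .
\]
We have $\partial\mathbf X/\partial\theta_i=\frac12(\mathbf e_i\mathbf e_i^T\mathbf X+\mathbf X\mathbf e_i\mathbf e_i^T)$, where $\mathbf e_i$ is the $i$-th unit vector. The derivative of the first term of $\Psi$ is therefore
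\[
\tr\Big(\mathbf X^{-1}\log\mathbf X\,\frac{\partial\mathbf X}{\partial\theta_i}\Big)=[\log\mathbf X]_{i,i}.
\]
By \eqref{eq:Rgamma}, $\nabla\Psi=\mathbf R(\bm\gamma)-\mathbf R^*$. The entries of this gradient sum to $f(\mathcal N_u)-R^*_{\mathcal N_u}=0$. So $\Psi$ is unchanged when the same constant is added to all $\theta_i$.

Relabel the users so that $\theta_1\ge\dots\ge\theta_{N_u}$, and let $S_k=\{1,\dots,k\}$. Write the eigenvalues of $\mathbf X$ in decreasing order as $e^{\theta_j+y_j}$. By Cauchy interlacing, the product of the $k$ largest eigenvalues is at least the leading $k\times k$ principal minor, which is $e^{\theta_1+\dots+\theta_k+f(S_k)}$. Hence $y_1+\dots+y_k\ge f(S_k)$, with equality for $k=N_u$. Summation by parts gives
\begin{align*}
\Psi(\bm\theta)&=\sum_j\theta_j(y_j-R_j^*)+\tfrac12\sum_jy_j^2\\
&\ge\sum_{k<N_u}(\theta_k-\theta_{k+1})\big(f(S_k)-R^*_{S_k}\big)\\
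&\ge\Delta\,\big(\max_i\theta_i-\min_i\theta_i\big),
\end{align*}
where $\Delta\ge0$ is the least value of $f(S)-R_S^*$ over nonempty proper subsets $S$. (The case $N_u=1$ is immediate from \eqref{eq:Rgamma}.)

If $\Delta>0$, then $\Psi$ is coercive on the hyperplane $\theta_1=0$. By the invariance above, it attains a global minimum, and there $\mathbf R(\bm\gamma)=\mathbf R^*$. In general $\Psi\ge0$, so $\Psi+\eta\sqrt{1+\|\bm\theta\|^2}$ attains a minimum for every $\eta>0$. At that point $\|\mathbf R(\bm\gamma)-\mathbf R^*\|\le\eta$.

\end{document}
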